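\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\Delta}
\newcommand{\ra}{\rightarrow}
\newcommand{\cc}{{\mathcal N}}

\begin{document}
\title[Autostackable groups and the word problem]
{Autostackable groups, regular normal forms, and solvability of the word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finitely generated group has solvable word problem if and
only if it embeds in an autostackable group; that is, in a stackable group
whose normal forms and stacking map are computed by finite state automata.
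Moreover, the direct factors of autostackable groups are exactly the
finitely presented groups with solvable word problem.

It follows that autostackability does not pass to direct factors, and that
no recursive function bounds the complexity of the word problem across the
class of autostackable groups. We also show that every finitely presented
group is a direct factor of a stackable group, and that every finitely
generated group is a direct factor of a group with a regular language of
normal forms.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction and definitions}\label{sec:intro}

\subsection{Overview}

Brittenham and Hermiller~\cite{bh} introduced stackable groups as a common
model for the algorithms that arise from complete rewriting systems and
from almost convexity. A stacking consists of a maximal tree in the Cayley
graph, together with a rule that replaces each edge outside of the tree by
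a path of bounded length, so that repeated replacement pushes every path
into the tree. When the rule is computable, it solves the word problem and
builds van Kampen diagrams. The strongest form of the property, due to
Brittenham, Hermiller, and Holt~\cite{bhh}, asks that the tree and the
rule be computed by finite state automata. Such groups are called
autostackable. They include all groups with a finite complete rewriting
system or a prefix-closed automatic set of normal forms~\cite{bhh}, the
fundamental groups of compact 3-manifolds~\cite{bhs}, Thompson's group
$F$~\cite{cghjs}, and Stallings' group, which is not of type
$FP_3$~\cite{bhj}.

A basic question about this model is which solvable word problems it
captures. Hermiller and Mart\'inez-P\'erez~\cite{hmp} showed that the
weaker forms of the property reach far: the Baumslag--Gersten group is
algorithmically stackable, and there is a stackable group with unsolvable
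word problem. On the other hand, Bodart~\cite{bodart} found a finitely
presented group with solvable word problem that has no regular language of
normal forms, and so is not autostackable. Our main results show that, up
to passing to subgroups or direct factors, finite state automata
nevertheless capture every solvable word problem.

\smallskip

\noindent{\bf Theorem~\ref{thm:main}.} {\em
The following are equivalent for a group $G$:
\begin{enumerate}
\item $G$ is finitely presented and has solvable word problem.
\item There is a finitely presented group $N$ such that $G \times N$ is
autostackable.
\item $G$ is a retract of an algorithmically stackable group.
\end{enumerate}
}

\smallskip

\noindent{\bf Theorem~\ref{thm:embed}.} {\em
A finitely generated group has solvable word problem if and only if it
embeds in an autostackable group. The embedding can be chosen to be
quasi-isometric.
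}

\smallskip

Theorem~\ref{thm:embed} is an embedding theorem of the kind proved by
Higman~\cite{higman}, Clapham~\cite{clapham}, and Boone and
Higman~\cite{boonehigman}. Recent preprints~\cite{oai1,oai2} give simple
overgroups that are finitely presented, or even of type $F_\infty$; we do
not use them. None of these theorems gives finite state control over the
overgroup. Our proof obtains that control in stages, each of which
multiplies the group by one more direct factor.

In Section~\ref{sec:stack}, we pass from normal forms to a stacking. Two
free factors act as a pair of pushdown stores, on which a loop can be
contracted while only one of its edges lies outside of the tree. (A
topological precedent is the theorem of Brick and Mihalik~\cite{bm} that
extensions of infinite finitely presented groups are quasi-simply
filtrated.)

\smallskip

\noindent{\bf Theorem~\ref{thm:stack}.} {\em
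Let $H$ be a finitely presented group. There is a finitely generated free
group $F$ such that $H \times F \times F \times \Z/2$ is stackable. If $H$
has a prefix-closed regular set of normal forms, then $F$ can be chosen so
that this product is regularly stackable.
}

\smallskip

In Section~\ref{sec:auto}, we replace a computable stacking map by a
finite state one, using a free abelian factor to hold the registers of a
counter machine.

\smallskip

\noindent{\bf Theorem~\ref{thm:auto}.} {\em
If $E$ is regularly stackable, then $E \times \Z^d$ is autostackable for
some $d$.
}

\smallskip

These two results leave the obstruction found by Bodart, namely the
existence of regular normal forms (the rational cross-sections of
Gilman~\cite{gilman}). In Section~\ref{sec:cosets} we remove it, by
building a group whose double cosets realize an arbitrary partition of a
free monoid. A special case of the outcome is the following.

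\smallskip

\noindent{\bf Theorem~\ref{thm:transv}$'$.} {\em
For every finitely generated group $D$ there is a finitely generated group
$K$ such that $K \times D$ has a prefix-closed regular set of normal forms.
}

\smallskip

\noindent The construction uses small cancellation with relators that are
only partly generic, in the spirit of Muranov's diagrams with
selection~\cite{muranov}.

The group $K$ is given by an infinite presentation. In
Section~\ref{sec:fp} we apply Higman's rope trick~\cite{higman} to it.
This introduces new coset spaces which have no evident regular normal
forms, and so we design $K$ in advance to supply normal forms for these
spaces as well.

\smallskip

\noindent{\bf Theorem~\ref{thm:fp}.} {\em
If $G$ is finitely presented and has solvable word problem, then there is
a finitely presented group $H_0$ such that $G \times H_0$ has a
prefix-closed regular set of normal forms.
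}

\smallskip

Finally, in Section~\ref{sec:main} we prove Theorems~\ref{thm:main}
and~\ref{thm:embed} and give some consequences. These bear on the
recursive bound for tame filling inequalities in~\cite{bh}, and on the
question raised there of how stackable groups are related to the Cayley
graph automatic groups of~\cite{kkm}. We do not settle whether
Theorem~\ref{thm:embed} holds with finite complete rewriting systems in
place of autostackable structures; see Remark~\ref{rmk:fcrs}.


\subsection{Notation}

We write $\ep$ for the identity of a group $G$. A {\em generating set} is
a finite subset $A \subseteq G \setminus \{\ep\}$ that generates $G$ and
is closed under inversion. The empty word is $1$, the length of a word $w$
is $l(w)$, and $v =_G w$ means that $v$ and $w$ represent the same element.
A set of {\em normal forms} $\cc=\{y_g \mid g \in G\} \subseteq A^*$
contains exactly one word $y_g$ representing each $g$. The directed edge
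from $g$ to $ga$ in the Cayley graph is denoted $e_{g,a}$. We refer
to~\cite{hu} for regular languages, and to~\cite{ls} for van Kampen
diagrams, amalgamated products, and HNN extensions.

It is sometimes convenient to write prefix-closed normal forms over an
abstract finite alphabet whose letters are mapped to $G$. A letter
representing $\ep$ cannot occur in such a normal form. Replacing each
letter by its image therefore gives prefix-closed normal forms over a
generating set, and this replacement preserves regularity.

We use the following strengthening of Clapham's theorem.

\begin{theorem}[Ol'shanskii and Sapir~\cite{os}]\label{thm:os}
Every finitely generated group with solvable word problem embeds
quasi-isometrically in a finitely presented group with solvable word
problem.
\end{theorem}

\noindent In this situation, a search through words of bounded length
decides whether an element of the larger group lies in the subgroup, and
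if so expresses it in the generators of the subgroup.


\subsection{Stackable and autostackable groups: Definitions}

Let $\cc$ be a prefix-closed set of normal forms for $G$ over $A$. The
edge $e_{g,a}$ is {\em degenerate} if $y_ga=y_{ga}$ or
$y_g=y_{ga}a^{-1}$ as words, and is {\em recursive} otherwise. The
degenerate edges are the edges of the maximal tree determined by $\cc$.

\begin{definition}[\cite{bh}]
A {\em stacking} is a pair $(\cc,c)$, where $\cc$ is a prefix-closed set
of normal forms and $c$ assigns to each recursive edge $e_{g,a}$ a word
$c(e_{g,a})=_G a$, subject to two conditions:
\begin{enumerate}
\item The words $c(e)$ have bounded length.
\item There is no infinite sequence $e_0,e_1,\dots$ of recursive edges in
which each $e_{n+1}$ lies on the path labeled $c(e_n)$ from the initial
vertex of $e_n$.
\end{enumerate}
A group that admits a stacking over some generating set is
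{\em stackable}.
\end{definition}

We call a sequence as in (2) a {\em descending chain}.

\begin{definition}[\cite{bh,bhh}]
A stacking $(\cc,c)$ is {\em algorithmic} if, given a word representing
$g$ and a letter $a$, one can decide whether $e_{g,a}$ is recursive and if
so compute $c(e_{g,a})$. A group is {\em algorithmically stackable} if it
has an algorithmic stacking, and {\em regularly stackable} if it has an
algorithmic stacking with $\cc$ regular. It is {\em autostackable} if it
has a stacking such that $\cc$ is regular and, for all $a \in A$ and
$x \in A^*$, the language
\[
\{y_g \mid e_{g,a} \text{ is recursive and } c(e_{g,a})=x\}
\]
is regular.
\end{definition}

Since $c$ takes finitely many values, the last condition is equivalent to
the requirement in~\cite{bhh} that the graph of the stacking map be
synchronously regular. Stackable groups are finitely presented, and
algorithmically stackable groups have solvable word
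problem~\cite[Lemma~1.5 and Proposition~1.7]{bh}.

\begin{remark}\label{rmk:wp}{\em
If a finitely presented group has a regular set of normal forms, then the
normal form of a word $w$ can be computed, by enumerating the words equal
to $w$ until one of them lies in $\cc$. In particular the word problem is
solvable, and autostackable groups are regularly stackable.}
\end{remark}


\section{Stackings from normal forms}\label{sec:stack}

We begin with a criterion for stackability that does not mention the
stacking map. Fix a prefix-closed set $\cc$ of normal forms and an integer
$k \ge 1$. Let ${\mathcal E}_0$ be the set of degenerate edges. Let
${\mathcal E}_{n+1}$ be the set of edges $e_{g,a}$ for which there is a
path from $g$ to $ga$ consisting of at most $k$ edges of ${\mathcal E}_n$.
These sets increase with $n$, and each is closed under reversal of edges.
An edge is {\em $k$-accessible} if it lies in some ${\mathcal E}_n$, and
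the least such $n$ is its {\em depth}.

\begin{lemma}\label{lem:depth}
The set $\cc$ is the normal form set of a stacking if and only if, for
some $k$, every edge is $k$-accessible. If this holds and $\cc$ is
regular, then the group is regularly stackable.
\end{lemma}

\begin{proof}
Given a stacking, let $k$ bound the lengths of the words $c(e)$. Every
edge is then $k$-accessible, by Noetherian induction. Conversely, suppose
that all edges are $k$-accessible. For a recursive edge $e$, let $c(e)$ be
the shortlex least label of a path of length at most $k$ that has the same
endpoints as $e$ and whose edges have smaller depth. Depth decreases along
descending chains, and so $(\cc,c)$ is a stacking.

In this case the group is finitely presented. If $\cc$ is regular, then by
Remark~\ref{rmk:wp} membership in ${\mathcal E}_0$ is decidable, and hence
so is membership in ${\mathcal E}_n$, uniformly in $n$. Thus depth is
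computable, and so is $c$.
\end{proof}

\begin{theorem}\label{thm:stack}
Let $H$ be a finitely presented group. There is a finitely generated free
group $F$ such that $H \times F \times F \times \Z/2$ is stackable. If $H$
has a prefix-closed regular set of normal forms, then $F$ can be chosen so
that this product is regularly stackable.
\end{theorem}

\begin{proof}
Let $\cc=\{y_h\}$ be a prefix-closed set of normal forms for $H$ over $A$,
chosen to be regular if possible. Let $F$ be free on a set $X$ that is
mapped bijectively onto $A$ by a homomorphism $\theta:F \ra H$. The kernel
of $\theta$ is the normal closure of a finite set $R$. Let $\rho \ge 1$
bound the lengths of the elements of $R$.

Put $E:=H \times F \times F \times \langle \sigma \rangle$, where $\sigma$
has order 2, and number the two free factors $0$ and $1$. For
$x \in X^{\pm 1}$, let $x_i$ be the copy of $x$ in factor $i$, and let
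$\hat x_i:=\theta(x)x_i$. We generate $E$ by $A$, the elements $x_i$ and
$\hat x_i$, and the elements $\delta\sigma$, where $\delta \in H$ has word
length at most $\rho$. Each element of $E$ is uniquely of the form
\[
[h,w_0,w_1,j]:=(h\,\theta(w_j),w_0,w_1,\sigma^j),
\qquad h \in H,\ w_0,w_1 \in F,\ j \in \{0,1\}.
\]
We take its normal form to be $\sigma^j y_h$, followed by the reduced word
for $w_j$ in the letters $\hat x_j$, followed by the reduced word for
$w_{1-j}$ in the letters $x_{1-j}$. This set of normal forms is
prefix-closed, and it is regular if $\cc$ is. By Lemma~\ref{lem:depth}, it
suffices to show that every edge is 3-accessible.

\smallskip

{\em Step I. Edges that change one coordinate.}
An edge labeled $x_{1-j}$ at $[h,w_0,w_1,j]$ replaces $w_{1-j}$ by
$w_{1-j}x$, and is degenerate. We claim that the following edges at this
vertex are also accessible:
\begin{enumerate}
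\item[(a)] the edge labeled $\hat x_j$, which replaces $w_j$ by $w_jx$;
\item[(b)] when $w_j=1$ and $e_{h,a}$ is degenerate for $\cc$, the edge
labeled $a$, which replaces $h$ by $ha$.
\end{enumerate}
If $w_{1-j}=1$, these edges are degenerate. Otherwise, let $t$ be the last
letter of the normal form of the vertex, and let $s$ be the label of the
edge. The path labeled $t^{-1}st$ has the same endpoints as the edge. Its
outer edges are degenerate, and its middle edge has the same type, (a) or
(b), with $w_{1-j}$ shortened. The claim follows by induction.

\smallskip

{\em Step II. Edges labeled $\delta\sigma$.}
Up to reversal, such an edge joins $[h_0,w_0,w_1,0]$ to $[h_1,w_0,w_1,1]$,
and we record it as $(h_0,w_0;h_1,w_1)$. A quadruple arises in this way
exactly when its two {\em tips} $h_0\theta(w_0)$ and $h_1\theta(w_1)$ are
at distance at most $\rho$ in $H$. Consider the following reversible moves
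between such quadruples, for $i \in \{0,1\}$:
\begin{enumerate}
\item[(M1)] replace $w_i$ by $w_ix$, where $x \in X^{\pm 1}$;
\item[(M2)] if $w_i=1$ and $e_{h_i,a}$ is degenerate, replace $h_i$ by
$h_ia$.
\end{enumerate}
Two edges related by (M1) are opposite sides of a square whose other sides
are accessible by Step I. Two edges related by (M2) are sides of a
triangle whose third side has type (b). So the moves preserve
accessibility. The edge $(\ep,1;\ep,1)$ is degenerate, and it remains to
connect every quadruple to this one.

First apply (M1) to move tip 1 along a geodesic until the tips agree. Next
delete the letters of $w_0$ one at a time, and then move $h_0$ back along
$y_{h_0}$ to $\ep$. After each of these moves, apply (M1) to $w_1$ so that
the tips agree again. Now repeat this process with the roles of 0 and 1
exchanged. We arrive at a quadruple $(\ep,w;\ep,1)$ with
$w \in \ker\theta$.

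When the tips agree, we can multiply both $w_0$ and $w_1$ on the right by
any $u \in F$, one letter at a time. We can also multiply $w_0$ alone by
any $r \in R^{\pm 1}$, since the tips then stay within distance $\rho$.
Hence the quadruples
\[
(\ep,w;\ep,1),\quad (\ep,wu;\ep,u),\quad (\ep,wur;\ep,u),\quad
(\ep,wuru^{-1};\ep,1)
\]
are connected by moves. Since $w^{-1}$ is a product of conjugates of
elements of $R^{\pm 1}$, we can reach $(\ep,1;\ep,1)$.

\smallskip

{\em Step III. The remaining edges.}
An edge labeled $a \in A$ has the same endpoints as a path labeled
$\sigma \cdot a\sigma$, and so is accessible by Step II. At each vertex,
one of the two edges labeled $x_i$ and $\hat x_i$ is accessible by Step I.
Their terminal vertices are joined by an edge labeled in $A$, and so the
other is accessible too.
\end{proof}


\section{Autostackable structures from regular stackings}\label{sec:auto}

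In a product $E \times \Z^d$, a stacking map can translate an edge of $E$
through the positions in $\Z^d$. We use these positions as the
configurations of a machine that computes the stacking map of $E$.

A {\em counter machine} has an input $(y,a) \in A^* \times A$, finitely
many states, and registers $n_1,\dots,n_r$ holding nonnegative integers.
The {\em scanned symbol} is the $n_1$-th letter of $y$, or a blank if
$n_1=0$ or $n_1>l(y)$. Some states are halting, and each of these carries
an output. In every other state the machine chooses a new state and
changes each register by $-1$, $0$, or $1$, never decreasing a register
that is zero. These choices depend only on the current state, the letter
$a$, the scanned symbol, and the set of registers that are zero.

Such a machine can encode its input as an integer in one register. By
Minsky's theorem~\cite{minsky}, therefore, every computable function from
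$A^* \times A$ to a finite set is computed by a counter machine started in
an initial state with all registers zero. We need a machine that also
halts from every other configuration. This requirement is familiar
from~\cite{davis} and, for rewriting systems, from~\cite{bauerotto}.

\begin{lemma}\label{lem:machine}
Let $f$ be a computable function from $A^* \times A$ to a finite set.
There is a counter machine with states $0,\dots,m$ such that, for every
input $(y,a)$:
\begin{enumerate}
\item The machine halts when started in any state with any register
values.
\item When started in state $0$ with any register values, the machine
reaches state $0$ with all registers zero, and afterwards halts with
output $f(y,a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ compute $f$. Add two registers, called {\em fuel} and {\em spent},
and three nonhalting states $0,1,2$, with the following rules.
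\begin{itemize}
\item In state 0, decrease all nonzero registers. If there are none, go to
state 1.
\item In state 1, decrease all nonzero registers of $M$. If there are
none, go to state 2.
\item In state 2, move one unit from spent to fuel. If spent is zero,
instead add 1 to fuel and go to the initial state of $M$.
\item In a nonhalting state of $M$, perform a step of $M$ and move one
unit from fuel to spent. If fuel is zero, instead go to state 1.
\end{itemize}
From any configuration, the machine either halts or reaches state 1. From
state 1 it repeatedly runs $M$ from the correct initial configuration,
with one more unit of fuel each time, and so halts with output $f(y,a)$.
\end{proof}

\begin{theorem}\label{thm:auto}
If $E$ is regularly stackable, then $E \times \Z^d$ is autostackable for
some $d$.
\end{theorem}

\begin{proof}
Let $(\cc,c)$ be an algorithmic stacking for $E$ over $A$, with $\cc$
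regular. Define $f(y,a):=c(e_{g,a})$ if $y=y_g$ and $e_{g,a}$ is
recursive, and $f(y,a):=a$ otherwise. Take a machine for $f$ as in
Lemma~\ref{lem:machine}, with $r$ registers, and put $d:=r+1$. A vector
$\nu \in \Z^d$ is {\em legal} if all of its coordinates are nonnegative
and $\nu_d \le m$. We regard a legal vector as the configuration with
registers $\nu_1,\dots,\nu_r$ and state $\nu_d$.

Let $z_1,\dots,z_d$ be the standard basis of $\Z^d$. In the Cayley graph
of $E \times \Z^d$, call the edges labeled in $A$ {\em horizontal} and the
edges labeled $z_j^{\pm 1}$ {\em vertical}.

\smallskip

{\em Step I. Normal forms.}
Given $(g,\nu)$, write $y_g=a_1 \cdots a_l$ and put
$i:=\min\{\max\{\nu_1,0\},l\}$. The normal form of $(g,\nu)$ is
\[
(a_1z_1) \cdots (a_iz_1)\, a_{i+1} \cdots a_l\;
z_1^{\nu_1-i} z_2^{\nu_2} \cdots z_d^{\nu_d}.
\]
The set $\cc'$ of these words is prefix-closed. A word lies in $\cc'$ if
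and only if its letters from $A$ spell a word of $\cc$, and it consists of
a word in
\[
(Az_1)^*A^* \;\cup\; (Az_1)^*z_1^* \;\cup\; A^*(z_1^{-1})^*
\]
followed by powers of $z_2,\dots,z_d$ in order. Hence $\cc'$ is regular.

A finite state automaton reading the normal form of $(g,\nu)$ can
determine the sign of each $\nu_j$, whether $\nu$ is legal, and in that
case the state $\nu_d$. It can also determine the scanned symbol of $y_g$.
Indeed, this symbol is the letter immediately before the last occurrence
of $z_1$, if that letter exists and lies in $A$, and is blank otherwise.
Finally, the automaton can determine which edges at $(g,\nu)$ are
degenerate, since $\cc'$ is regular. The map $c'$ defined below depends
only on this information, the last letter of the normal form, and the
label of the edge. Its values therefore have bounded length, and it
satisfies the regularity condition for autostackability.

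\smallskip

{\em Step II. Vertical edges.}
Let $e$ be a recursive edge at $(g,\nu)$ labeled $z=z_j^{\pm 1}$, and let
$t$ be the last letter of the normal form of $(g,\nu)$. Define
$c'(e):=t^{-1}zt$.

Suppose that $\nu_p \neq 0$ for some $p>j$, and take the largest such $p$.
Then $t=z_p^{\pm 1}$ and the outer edges of the path $c'(e)$ are
degenerate. The middle edge is labeled $z$ and has a smaller value of
$|\nu_{j+1}|+\cdots+|\nu_d|$.

Suppose instead that there is no such $p$. Since $e$ is recursive, we have
$j=1$, and the two endpoints of $e$ have first coordinates $n$ and $n+1$
with $0 \le n \le l(y_g)-2$. Then $t$ is the last letter of $y_g$, and
again the outer edges are degenerate. The middle edge is labeled $z$ and
has the same $\nu$, with $y_g$ shortened.

Thus a descending chain that contains a vertical edge is finite.

\smallskip

{\em Step III. Horizontal edges.}
Let $e$ be a recursive edge at $(g,\nu)$ labeled $a \in A$. We define
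$c'(e):=vxv^{-1}$, where $x \in A^*$ and the vector $v$, written as a
fixed word in the $z_j^{\pm 1}$, are chosen as follows.
\begin{itemize}
\item If $\nu$ is not legal, then $x:=a$, and $v$ moves the first
coordinate that is out of range one unit toward zero.
\item If $\nu$ is legal and not halting, then $x:=a$, and $\nu+v$ is the
next configuration of the machine on input $(y_g,a)$.
\item If $\nu$ is legal and halting, then $v$ resets the state to 0. The
word $x$ is the output of the halting state if this output represents $a$
in $E$, and $x:=a$ otherwise.
\end{itemize}
In each case $c'(e)$ represents $a$, and the horizontal edges on its path
lie at position $\nu+v$.

Suppose that there is an infinite descending chain. By Step II, all of its
edges are horizontal. Their projection to the Cayley graph of $E$ can
change only at halting configurations. By Lemma~\ref{lem:machine}(1), the
chain reaches a halting configuration, and so it contains an edge at a
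legal position with state 0. Let $e_0$ be the projection of this edge.

By Lemma~\ref{lem:machine}(2), the chain then passes through the copy of
$e_0$ at position $\nu=0$. That copy is degenerate whenever $e_0$ is, and
so $e_0$ must be recursive. The machine goes on to halt with output
$c(e_0)$. The next edge of the chain again has state 0, and its projection
$e_1$ lies on the path $c(e_0)$. Repeating the argument gives an infinite
descending chain $e_0,e_1,\dots$ for $(\cc,c)$, which is a contradiction.
Hence $(\cc',c')$ is a stacking.
\end{proof}


\section{Groups with prescribed double cosets, and regular
transversals}\label{sec:cosets}

Let $Y$ be a finite alphabet. A surjection from $Y^*$ to a group $D$
represents each element by infinitely many words. In order to turn $Y^*$
into a set of normal forms, we construct a second group which records
which of these words was used, and nothing else that cannot be written
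down regularly.

Let $F_a$ and $F_b$ be the free groups on new letters $a_1,a_2$ and
$b_1,b_2$, respectively, and put $Z:=Y \cup \{a_1,a_2,b_1,b_2\}$. If $K$
is a quotient of the free group on $Z$, then $F_a \times F_b$ acts on $K$
by $(a,b)\cdot k=akb^{-1}$. We call the orbits {\em double cosets}. Note
that the words of $Y^*$ contain no inverse letters.

\begin{proposition}\label{prop:cosets}
For every function $\chi:Y^* \ra \N$ there is a quotient $K$ of the free
group on $Z$ such that:
\begin{enumerate}
\item The action of $F_a \times F_b$ on $K$ is free.
\item Every double coset contains an element represented by a word of
$Y^*$.
\item Words $y,y' \in Y^*$ lie in the same double coset if and only if
$\chi(y)=\chi(y')$.
\end{enumerate}
If $\chi$ is computable, then $K$ is recursively presented.
\end{proposition}

We construct $K$ by imposing, one at a time, relators
\[
r_n=\alpha_n u_n \beta_n v_n^{-1} \qquad (n \ge 1).
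\]
Once the words $u_n$ and $v_n$ have been chosen, put
$N_n:=\max\{2N_{n-1},\,l(u_n)+l(v_n)\}$, where $N_0:=1000$, and let
\[
\alpha_n:=a_1^{N_n+1}a_2\,a_1^{N_n+2}a_2 \cdots a_1^{2N_n}a_2.
\]
Let $\beta_n$ be the same word in the letters $b_1,b_2$. The common length
$\ell_n$ of these two words increases with $n$ and satisfies
$\ell_n \ge \frac{3}{2}N_n^2 \ge 1500N_n$. A subword $a_2a_1^ja_2$ occurs
in at most one place among all of the words $\alpha_m$. This implies the
following, and its analog for the $\beta_n$.
\begin{description}
\item[(P)] A subword of $\alpha_n$ that also occurs in another place, in
$\alpha_n$ or in some other $\alpha_m$, has length at most
$4N_n+1 \le \ell_n/300$.
\end{description}

Write $K_n:=\langle Z \mid r_1,\dots,r_n \rangle$. To choose the words
$u_n$ and $v_n$, we examine all words $w$ over $Z^{\pm 1}$ in shortlex
order. Suppose that $r_1,\dots,r_{n-1}$ have been defined when we reach
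$w$.
\begin{description}
\item[(R1)] If $w \in Y^*$ and $w$ is not the first word of $Y^*$ with its
value of $\chi$, then let $u_n$ be that first word and let $v_n:=w$.
\item[(R2)] If the double coset of $w$ in $K_{n-1}$ contains no word of
$Y^*$, then let $u_n:=1$ and $v_n:=w$.
\end{description}
If neither rule applies, we add no relator. Let $K$ be the group presented
by all of the resulting relators.

A word is {\em listed} if it lies in $Y^*$ or is one of the $v_n$. Once a
word has been examined, its double coset in the current group contains a
word of $Y^*$. This gives part (2) of the proposition. It also shows that
a word $v_n$ produced by (R2) is a shortest word in its double coset in
$K_{n-1}$, and hence that all of the relators are cyclically reduced.

For words $p,q$ over $Z^{\pm 1}$, a {\em $(p,q)$-diagram} is a reduced van
Kampen diagram $\dd$ over the relators $r_n$ whose boundary is divided
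into four paths labeled $a$, $p$, $b$, $q^{-1}$, where $a$ and $b$ are
words in the generators of $F_a$ and $F_b$ and their inverses. Each face
labeled $r_n^{\pm 1}$ has an {\em $\alpha$-side} and a {\em $\beta$-side},
and we give it {\em weight} $\ell_n$. Let $W(\dd)$ be the sum of the
weights of the faces. A face is a {\em bridge} if its $\alpha$-side shares
an edge with the boundary path $a$ and its $\beta$-side shares an edge
with the boundary path $b$. Let $\|p\|$ denote the number of letters of
$p$ that are not in $Y^{\pm 1}$.

\begin{lemma}\label{lem:count}
Let $\dd$ be a $(p,q)$-diagram, and let $W:=W(\dd)$.
\begin{enumerate}
\item If $\dd$ has no bridge, then $W \le 2(\|p\|+\|q\|)$.
\item If $a$ and $b$ are freely reduced, then each has length at most
$3W+l(p)+l(q)$. If $p \in Y^*$, then $l(p) \le 3W+l(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction on the number of faces. Let $\Gamma_a$ be the
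subgraph of $\dd$ formed by the edges labeled $a_1$ or $a_2$. A simple
cycle in $\Gamma_a$ bounds a $(1,1)$-diagram of positive weight in which
the path $b$ is empty, and which therefore has no bridge. By induction,
this diagram must contain every face of $\dd$. So $\Gamma_a$ has at most
one simple cycle, and each edge of that cycle has a face on only one side.
Deleting one edge of the cycle, if there is a cycle, leaves a forest. The
deletion cuts at most one $\alpha$-side in two.

Two reduced paths in a forest meet in a connected set. Hence the common
edges of the $\alpha$-sides of two distinct faces form at most two
segments. The words $\alpha_n$ contain no inverse letters and $\dd$ is
reduced, so the label of such a segment occurs in two different places as
in (P). Its length is therefore at most $\frac{1}{300}$ of the weight of
either face. No $\alpha$-side runs along both sides of an edge, since it
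would then contain a letter and its inverse.

Join two faces if their $\alpha$-sides share an edge. This gives a simple
planar graph, and so the faces can be ordered in such a way that each is
joined to at most five later faces. It follows that at most
$5 \cdot 2 \cdot W/300=W/30$ edges lie on two $\alpha$-sides. The same
bound holds for $\beta$-sides.

Now consider the $2W$ occurrences of edges in $\alpha$-sides and
$\beta$-sides, and sort them by what lies across the edge.
\begin{itemize}
\item At most $4 \cdot W/30$ of them are opposite another such occurrence.
\item At most $W/1500$ are opposite the $u_n$ or $v_n$ part of a face.
\item At most $\|p\|+\|q\|$ lie on the boundary paths $p$ and $q$.
\item At most $W$ lie on the boundary paths $a$ and $b$. Indeed, an
$\alpha$-side has no edge on $b$ and a $\beta$-side has no edge on $a$, so
a face that is not a bridge contributes from only one of these two sides.
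\end{itemize}
Thus $2W \le \frac{2}{15}W+\frac{1}{1500}W+W+\|p\|+\|q\|$, and (1)
follows.

For (2), note that by (1) the graph $\Gamma_a$ has no simple cycle at all.
If $a$ is freely reduced, then the boundary path $a$ is therefore
embedded. Across each of its edges lies a face, or $p$, or $q$. The faces
have total perimeter at most $3W$, and the bound on $l(a)$ follows. The
proof for $b$ is the same. If $p \in Y^*$, then the path $p$ cannot run
along both sides of an edge, and it shares no letter with $a$ or $b$. So
across each of its edges lies a face or $q$.
\end{proof}

The next lemma describes the result of cutting a diagram at a bridge.

\begin{lemma}\label{lem:cut}
Suppose that a diagram with boundary label $apbq^{-1}$ has a bridge
labeled $r_n^{\pm 1}$. Then it has two subdiagrams, each with fewer faces,
with boundary labels $a'pb's^{-1}$ and $a''tb''q^{-1}$, such that
\[
a=a''\alpha a' \text{ in } F_a \qquad\text{and}\qquad
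b=b'\beta b'' \text{ in } F_b.
\]
Here $(\alpha,s,\beta,t)$ is either $(\alpha_n,u_n,\beta_n,v_n)$ or
$(\alpha_n^{-1},v_n,\beta_n^{-1},u_n)$.
\end{lemma}

\begin{proof}
Read in the same direction as the boundary of the diagram, the bridge has
label $\alpha s \beta t^{-1}$ for one of the two stated quadruples. Choose
an edge $e$ common to $\alpha$ and $a$, and an edge $f$ common to $\beta$
and $b$, and write
\[
a=a_-ea_+,\qquad \alpha=\alpha_-e\alpha_+,\qquad
b=b_-fb_+,\qquad \beta=\beta_-f\beta_+.
\]
Deleting the interiors of the bridge, $e$, and $f$ leaves two van Kampen
diagrams. They have the stated boundary labels, with
$a':=\alpha_+^{-1}a_+$, $b':=b_-\beta_-^{-1}$, $a'':=a_-\alpha_-^{-1}$,
and $b'':=\beta_+^{-1}b_+$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cosets}]
No word $u_n$ is equal to any $v_m$, and the words $v_m$ are distinct. For
a listed word $p$, we can therefore define
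\[
(a_p,p^\circ,b_p):=
\begin{cases}
(\alpha_n,u_n,\beta_n) & \text{if } p=v_n,\\
(1,p,1) & \text{if $p$ is not one of the $v_n$.}
\end{cases}
\]
Then $p=_K a_pp^\circ b_p$. For $y,y' \in Y^*$, we have
$y^\circ=y'^\circ$ if and only if $\chi(y)=\chi(y')$. Call a relation
$apb=_K q$ between listed words {\em standard} if $p^\circ=q^\circ$,
$aa_p=a_q$ in $F_a$, and $b_pb=b_q$ in $F_b$. Together with part (2), the
following step gives parts (1) and (3).

\smallskip

{\em Step I. Every relation $apb=_K q$ between listed words is standard.}
We induct on the number of faces in a reduced diagram $\dd$ for the
relation. The relations $\alpha_nu_n\beta_n=v_n$ are standard, and
standard relations are closed under inversion and composition. If $\dd$
has a bridge, then the claim follows from Lemma~\ref{lem:cut} and
induction. So assume that $\dd$ has no bridge.

Suppose that $p,q \in Y^*$. Then $\dd$ has no faces, by
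Lemma~\ref{lem:count}(1), and the relation holds in the free group on $Z$.
Projecting to the free groups on $Y$, $\{a_1,a_2\}$, and $\{b_1,b_2\}$
gives $p=q$ and $a=b=1$.

Otherwise, let $m$ be the largest index such that $p$ or $q$ is a word
$v_m$ produced by (R2). Then $W(\dd) \le 4N_m<\ell_m$, and so the relation
holds in $K_{m-1}$. By (R2), the double coset of $v_m$ in $K_{m-1}$
contains no word of $Y^*$, and hence no word $u_n$ or $v_n$ with $n<m$.
Therefore $p=q=v_m$.

It follows that $a^kv_mb^k=v_m$ in $K_{m-1}$ for all $k \ge 1$. Take a
reduced diagram over $r_1,\dots,r_{m-1}$ for this relation, with $a^k$ and
$b^k$ freely reduced. This diagram has no bridge, since otherwise
Lemma~\ref{lem:cut} would place some $u_n$ or $v_n$ with $n<m$ in the
double coset of $v_m$ in $K_{m-1}$. By Lemma~\ref{lem:count}, the reduced
lengths of $a^k$ and $b^k$ are bounded independently of $k$. Hence
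$a=b=1$, and the relation is standard.

\smallskip

{\em Step II. If $\chi$ is computable, then the construction is
effective.}
We must decide, given $w$ and $r_1,\dots,r_{n-1}$, whether (R2) applies.
The rule fails to apply exactly when there is a relation $apb=w$ in
$K_{n-1}$ with $p \in Y^* \cup \{v_1,\dots,v_{n-1}\}$. Suppose that there
is such a relation, and choose one of least area, with $a$ and $b$ freely
reduced. A least area diagram $\dd$ for it is reduced, and it has no
bridge by Lemma~\ref{lem:cut}. Lemma~\ref{lem:count} now gives
$W(\dd) \le 2(N_{n-1}+l(w))$, and then computable bounds on $l(p)$,
$l(a)$, and $l(b)$. So it suffices to examine finitely many diagrams.
\end{proof}

We now apply the proposition. For Section~\ref{sec:fp}, it is essential
that a single group $K$ serve for infinitely many subgroups at once.

\begin{theorem}\label{thm:transv}
Let $D$ be a finitely generated group with subgroups $Q_0,Q_1,\dots$.
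There are a finitely generated group $K$, a finite alphabet mapped to
$K \times D$, and for each $j$ a prefix-closed regular language $M_j$ over
this alphabet that maps bijectively onto $K \times (Q_j \backslash D)$. If
membership in $Q_j$ is decidable uniformly in $j$, then $K$ is recursively
presented.
\end{theorem}

\begin{proof}
Choose a nonempty finite alphabet $Y'$ and a surjective monoid
homomorphism $\theta:(Y')^* \ra D$. Let $Y:=Y' \cup \{y_0\}$, and extend
$\theta$ by $\theta(y_0):=\ep$. The language
\[
L_j:=\{y_0^i \mid 0 \le i \le j\} \cup y_0^j(Y')^*
\]
is regular and prefix-closed. Each coset of $Q_j$ is represented by
infinitely many words of $L_j$.

For $y \in L_j$, let $\chi(y)$ be the number of words $y' \in L_j$ that
precede $y$ in shortlex order and satisfy $Q_j\theta(y')=Q_j\theta(y)$.
Only the words $y_0^i$ lie in more than one $L_j$, and for these the
number is $i$ in every case. So $\chi$ is well-defined on the union of the
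$L_j$, and we put $\chi:=0$ elsewhere. For each $j$, the map
\[
L_j \ra (Q_j \backslash D) \times \N, \qquad
y \mapsto (Q_j\theta(y),\chi(y)),
\]
is a bijection. If membership in $Q_j$ is uniformly decidable, then $\chi$
is computable.

Let $K$ be the group given by Proposition~\ref{prop:cosets}. Map each
letter $y \in Y$ to $(y,\theta(y)) \in K \times D$, and map the letters
$a_i^{\pm 1}$ and $b_i^{\pm 1}$ into the factor $K$. Let $M_j$ be the set
of words $ayb$, where $y \in L_j$, and $a$ and $b$ are reduced words in
$F_a$ and $F_b$. This language is regular and prefix-closed.

Let $(k,\omega) \in K \times (Q_j \backslash D)$. The words of $Y^*$ in
the double coset of $k$ form exactly one fiber of $\chi$. Exactly one of
these words $y$ lies in $L_j$ and satisfies $Q_j\theta(y)=\omega$. Since
the action is free, there is then exactly one pair $(a,b)$ with
$ayb=_K k$.
\end{proof}

Taking $Q_0$ to be trivial gives Theorem~\ref{thm:transv}$'$ of the
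Overview.


\section{Regular normal forms for finitely presented groups}\label{sec:fp}

Higman's rope trick derives the relations of a recursively presented group
$K$ from those of a subgroup $P$ of a finitely presented group $D_0$.
Normal forms for the result require a transversal for $P$ in $D_0$. We
would like to obtain this from Theorem~\ref{thm:transv}, but there $K$
depends on $P$, while here $P$ depends on $K$. To avoid circularity, we
first prepare one group $D_0$ that serves for all recursive presentations.

Fix an effective list, indexed by $e \ge 1$, of all pairs consisting of a
finite alphabet $X_e$ and a Turing machine that enumerates words over
$X_e^{\pm 1}$, printing at most one word at each step. Let $r_{e,n}$ be
the word printed at step $n$, or the empty word if there is none. Then
$(e,n) \mapsto r_{e,n}$ is computable. Let $\Phi_e$ be the free group on
$X_e$ and one more letter $p_e$, and define
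\[
S_e:=\langle p_e^n r_{e,n} p_e^{-n} \mid n \ge 1 \rangle \le \Phi_e,
\qquad
P_e:=\Phi_e *_{S_e} \overline{\Phi}_e.
\]
Here $P_e$ is the double of $\Phi_e$ along $S_e$, and bars denote the
second copy.

\begin{lemma}\label{lem:universal}
There is a finitely presented group $D_0$ with solvable word problem that
contains every $P_e$, in such a way that membership in $P_e$ is decidable
uniformly in $e$.
\end{lemma}

\begin{proof}
The normal closure of $X_e$ in $\Phi_e$ is the free product of the groups
$p_e^n \langle X_e \rangle p_e^{-n}$ for $n \in \Z$. The group $S_e$ is
the free product of computable cyclic subgroups of these factors. So
membership in $S_e$ can be tested one syllable at a time, uniformly in
$e$.

Let $\Phi_\infty$ be the free product of all of the $\Phi_e$, and let
$S \le \Phi_\infty$ be the free product of the $S_e$. Embed $\Phi_\infty$
in the free group $\Phi$ on $x,z$ by sending the $i$-th basis element to
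$z^ixz^{-i}$. Membership in $\Phi_\infty$, $\Phi_e$, and $S$ is decidable
in $\Phi$. So is membership in the set $\Phi_eS$: an element of
$\Phi_\infty$ lies in this set exactly when deleting its first syllable,
if that syllable is in $\Phi_e$, leaves an element of $S$.

The double $P:=\Phi *_S \overline{\Phi}$ is therefore a finitely generated
group in which reduced forms can be computed. In particular, $P$ has
solvable word problem. Since $\Phi_e \cap S=S_e$, reduced forms in $P_e$
are reduced in $P$. Hence $P_e$ embeds in $P$, and
$P_e \cap \Phi=\Phi_e$.

To test whether $g \in P$ lies in $P_e$, write $g$ in reduced form
$g_1 \cdots g_l$, where by symmetry we may take $g_1 \in \Phi$. If
$l \le 1$, we test whether $g \in \Phi_e$. If $l \ge 2$ and $g \in P_e$,
then comparing reduced forms shows that $g_1 \in \Phi_eS$. So we reject
$g$ unless $g_1=hs$ with $h \in \Phi_e$ and $s \in S$. In that case we
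replace $g$ by $h^{-1}g$, which has a shorter reduced form, and repeat.

Finally, embed $P$ in a group $D_0$ as in Theorem~\ref{thm:os}.
\end{proof}

\begin{theorem}\label{thm:fp}
If $G$ is finitely presented and has solvable word problem, then there is
a finitely presented group $H_0$ such that $G \times H_0$ has a
prefix-closed regular set of normal forms.
\end{theorem}

\begin{proof}
Let $D:=G \times D_0$. Apply Theorem~\ref{thm:transv} to the subgroups
\[
Q_0:=\{\ep\},\qquad Q_1:=D,\qquad Q_{e+1}:=G \times P_e \quad (e \ge 1),
\]
whose membership problems are uniformly decidable. We obtain a finitely
generated, recursively presented group $K$ and languages $M_j$. Only now
do we choose $e$, so that
$K \cong \langle X_e \mid r_{e,n},\ n \ge 1 \rangle$. Put
$Q:=G \times P_e$.

Define $\pi:Q \ra K$ by sending each letter of $X_e$ to the corresponding
generator of $K$, and sending $G$, $p_e$, and $\overline{\Phi}_e$ to the
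identity. This is well-defined, since both copies of $S_e$ are mapped
trivially. Let $V:=K^{(1)} \times K^{(2)} \times D$, where the $K^{(i)}$
are copies of $K$. For $i=1,2$, define an embedding $\iota_i:Q \ra V$ by
$\iota_i(q):=\pi(q)^{(i)}q$, and form the HNN extension
\[
H:=\langle V,s_1,s_2 \mid s_i^{-1}qs_i=\iota_i(q)
\text{ for } q \in Q,\ i=1,2 \rangle.
\]
Both stable letters commute with $G$, and so $H=G \times H_0$, where $H_0$
is the corresponding HNN extension of $K^{(1)} \times K^{(2)} \times D_0$.

\smallskip

{\em Step I. The group $H$ is finitely presented.}
Take as generators two copies $X_e^{(1)},X_e^{(2)}$ of $X_e$, generators
of $D$, and $s_1,s_2$. Impose the finitely many relations of $D$, the
relations saying that generators from different factors of $V$ commute,
and the relations $s_i^{-1}qs_i=\iota_i(q)$ for $q$ among the generators
of $G$, $\Phi_e$, and $\overline{\Phi}_e$. It suffices to deduce the
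relations of each $K^{(i)}$ from these.

Let $w:=p_e^nr_{e,n}p_e^{-n}$. The imposed relations give
\[
s_i^{-1}ws_i=r_{e,n}^{(i)}\,w \qquad\text{and}\qquad
s_i^{-1}\overline{w}s_i=\overline{w}.
\]
Since $w=\overline{w}$ in $D$, we obtain $r_{e,n}^{(i)}=1$. Thus $H$ is
finitely presented, and so is its direct factor $H_0$.

\smallskip

{\em Step II. Transversals.}
Let $M_j^{(i)}$ be a copy of $M_j$ whose letters are mapped to
$K^{(i)} \times D$. Since $Q_1=D$, discarding the $D$ coordinate of each
letter turns $M_1$ into a set of normal forms for $K$. Let $J^{(i)}$ be a
copy of this set, over a new alphabet mapped to $K^{(i)}$. The
concatenations
\[
T_0:=M_0^{(1)}J^{(2)},\qquad T_1:=M_{e+1}^{(2)}J^{(1)},\qquad
T_2:=M_{e+1}^{(1)}J^{(2)}
\]
are regular and prefix-closed, and $T_0$ is a set of normal forms for $V$.

We claim that for $i=1,2$, the language $T_i$ contains exactly one
representative of each right coset of $Q$ in $V$, and exactly one
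representative of each right coset of $\iota_i(Q)$. By symmetry we may
take $i=2$. Let $(k_1,k_2,d) \in V$. Exactly one word of $M_{e+1}^{(1)}$
represents a pair $(k_1,d')$ with $Qd'=Qd$. Write $d=qd'$. The element
$(k_1,k,d')$ lies in $Q(k_1,k_2,d)$ exactly when $k=k_2$, and it lies in
$\iota_2(Q)(k_1,k_2,d)$ exactly when $k=\pi(q)^{-1}k_2$. In either case,
exactly one word of $J^{(2)}$ represents the required $k$. (This is the
reason for using two copies of $K$: one supplies the transversal while the
other is twisted.)

\smallskip

{\em Step III. Normal forms.}
By the normal form theorem for HNN extensions~\cite[Section~IV.2]{ls},
each element of $H$ is represented by exactly one word
\[
t_0\,s_{i_1}^{\eta_1}t_1 \cdots s_{i_l}^{\eta_l}t_l
\qquad (l \ge 0,\ \eta_j=\pm 1)
\]
in which $t_0 \in T_0$, each later $t_j$ lies in $T_{i_j}$, and no subword
has the form $s_i^{\eta}s_i^{-\eta}$. The set of these words is regular
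and prefix-closed.
\end{proof}


\section{Direct factors and subgroups of autostackable
groups}\label{sec:main}

We now combine the results of the previous sections.

\begin{theorem}\label{thm:main}
The following are equivalent for a group $G$:
\begin{enumerate}
\item $G$ is finitely presented and has solvable word problem.
\item There is a finitely presented group $N$ such that $G \times N$ is
autostackable.
\item $G$ is a retract of an algorithmically stackable group.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1) \Rightarrow (2)$: By Theorem~\ref{thm:fp}, some finitely presented
group $G \times H_0$ has a prefix-closed regular set of normal forms. By
Theorems~\ref{thm:stack} and~\ref{thm:auto}, the group
\[
G \times H_0 \times F \times F \times \Z/2 \times \Z^d
\]
is autostackable for suitable $F$ and $d$.

$(2) \Rightarrow (3)$: This follows from Remark~\ref{rmk:wp}.

$(3) \Rightarrow (1)$: An algorithmically stackable group is finitely
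presented and has solvable word problem, and a retract of such a group has
the same two properties.
\end{proof}

\begin{theorem}\label{thm:embed}
A finitely generated group has solvable word problem if and only if it
embeds in an autostackable group. The embedding can be chosen to be
quasi-isometric.
\end{theorem}

\begin{proof}
Solvability of the word problem passes to finitely generated subgroups.
For the converse, apply Theorem~\ref{thm:os} and then
Theorem~\ref{thm:main}, and note that the inclusion of a direct factor is
a quasi-isometric embedding.
\end{proof}

In the same way, Theorem~\ref{thm:stack} and Higman's
theorem~\cite{higman} identify the direct factors and subgroups of
stackable groups.

\begin{corollary}
The direct factors of stackable groups are exactly the finitely presented
groups. The finitely generated subgroups of stackable groups are exactly
the finitely generated recursively presented groups.
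\end{corollary}

Applying Theorem~\ref{thm:main} to Bodart's group~\cite{bodart}, which is
finitely presented and has solvable word problem but has no regular set of
normal forms, gives the next result. The same example shows that the
factor $N$ in Theorem~\ref{thm:main} cannot be omitted.

\begin{corollary}
A direct factor of an autostackable group need not be autostackable or
regularly stackable, and need not have a regular set of normal forms.
\end{corollary}

Each algorithmically stackable group satisfies recursive tame filling
inequalities~\cite[Theorem~4.3]{bh}. In the intrinsic case this cannot be
improved, even when the stacking is given by finite state automata.

\begin{corollary}\label{cor:hard}
For every recursive function $f$, there is an autostackable group whose
word problem cannot be solved in time $O(f(n))$. Consequently no single
recursive function bounds, up to Lipschitz equivalence, the Dehn functions
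or the intrinsic tame filling inequalities of all autostackable groups.
\end{corollary}

\begin{proof}
We may assume that $f$ is nondecreasing and that $f(n) \ge n$. By
diagonalization, there is a recursive set $I \subseteq \N$ for which
membership of $n$ cannot be decided in time $O(f(n^2))$. The double of the
free group on $x,z$ along $\langle z^nxz^{-n} \mid n \in I \rangle$ has
solvable word problem, and so embeds in an autostackable group. In that
group, $n \in I$ if and only if the two copies of $z^nxz^{-n}$ are equal.
This is an instance of the word problem of length $O(n)$, which proves the
first statement.

An intrinsic tame filling inequality bounds the intrinsic diameter
function~\cite[Proposition~2.1]{bh}. The Dehn function is at most doubly
exponential in $n$ plus the intrinsic diameter function~\cite{gersten},
and a bound on the Dehn function bounds the time needed to solve the word
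problem by exhaustive search. A common recursive bound of either kind
would therefore contradict the first statement.
\end{proof}

Cayley graph automatic groups have word problem solvable in quadratic
time~\cite{kkm}. Together with Theorems~\ref{thm:main} and~\ref{thm:embed}
and Corollary~\ref{cor:hard}, this gives the following comparison of the
two classes.

\begin{corollary}
Every Cayley graph automatic group embeds in an autostackable group, and
does so as a direct factor if it is finitely presented. There is an
autostackable group that embeds in no Cayley graph automatic group.
\end{corollary}

\begin{remark}\label{rmk:fcrs}{\em
A group is autostackable if and only if it has a synchronously regular
bounded convergent prefix-rewriting system~\cite[Theorem~5.3]{bhh}. So
Theorems~\ref{thm:main} and~\ref{thm:embed} also characterize solvability
of the word problem in terms of prefix rewriting. The analog of
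Theorem~\ref{thm:main} for finite complete rewriting systems is false: a
group with such a system has type $FP_3$~\cite{squier}, this property
passes to retracts, and Stallings' group does not have it. Our methods
give no control over homological finiteness, and we do not know whether
every finitely generated group with solvable word problem embeds in a
group with a finite complete rewriting system.}
\end{remark}


\end{document}
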